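\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\con}{\leftrightarrow}

\begin{document}

\title[The critical probability of range-$R$ percolation]{Asymptotics for the critical probability of range-$R$ bond percolation in four, five and six dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the first correction to the mean-field critical point of range-$R$ bond percolation on $\Z^d$ for $d=4,5,6$, confirming the conjectured asymptotics. For $d=4$ the critical mean degree is $1+\frac{9}{2\pi^2}R^{-4}\log R+O(R^{-4})$. For $d=5,6$ it obeys the formula that van der Hofstad and Sakai proved for $d>6$. The proof treats slightly subcritical clusters as the individuals of a Galton--Watson process whose mean offspring is proportional to the susceptibility.
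\end{abstract}
\maketitle

\section{Introduction}

Range-$R$ bond percolation, also called spread-out percolation, is the random graph on $\Z^d$ in which each pair of vertices at $\ell^\infty$ distance at most $R$ is joined independently with probability $p$. A vertex has $V=(2R+1)^d-1$ potential neighbors. We write $\lambda=Vp$ for the mean degree and $\lambda_c=\lambda_c(R)$ for its critical value, which is also the survival threshold of a spatial SIR epidemic. For large $R$, a cluster resembles a branching random walk with mean offspring $\lambda$ and step distribution
$$D(x):=V^{-1}\one_{\{0<|x|_\infty\le R\}}.$$
The difference $\lambda_c-1$ measures how much is lost through collisions between its particles.

Penrose \cite{Pen} proved that $\lambda_c\to1$ as $R\to\infty$ for every $d\ge2$; see \cite{BJR,ST,HST} for first-order results in other geometries. The rate of convergence depends on the dimension. For $d>6$, van der Hofstad and Sakai \cite{HS} used the lace expansion of Hara and Slade \cite{HaS} to show that
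\begin{equation}\label{eq:HS}
\lambda_c=1+D^{*2}(0)+\frac12\sum_{n\ge3}(n+1)D^{*n}(0)+O(R^{-2d}).
\end{equation}
For $d=2,3$, the difference $\lambda_c-1$ is of order $R^{1-d}$. The lower bound is due to Frei and Perkins \cite{FP} and the upper bound to Hong \cite{H1}.

In the three remaining dimensions the lace expansion does not reach the critical point. However, the series in \eqref{eq:HS} converges for $d=5,6$ and diverges only logarithmically for $d=4$. It has been conjectured (see the introductions of \cite{FP,H1,H2}) that $\lambda_c-1$ is asymptotic to an explicit multiple of $R^{-d}$ for $d=5,6$, and of $R^{-4}\log R$ for $d=4$. This parallels a theorem of Durrett and Perkins \cite{DP} for the contact process. Hong proved lower bounds of the conjectured orders \cite{H2}, and showed that at this scaling the epidemic converges to super-Brownian motion with drift \cite{H3}. To our knowledge, no upper bound of the conjectured order was known in any of the three dimensions.

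We prove the conjecture, with error terms. Set
$$
\lambda^\circ:=\begin{cases}1+\dfrac{9}{2\pi^2}\dfrac{\log R}{R^4},&d=4;\\[2mm]
1+D^{*2}(0)+\frac12\sum_{n\ge3}(n+1)D^{*n}(0),&d=5,6,\end{cases}
\qquad
\varepsilon_R:=\begin{cases}R^{-4},&d=4;\\R^{-10}\log R,&d=5;\\R^{-12},&d=6.\end{cases}
$$

\begin{theorem}\label{thm:main}
For $d\in\{4,5,6\}$ there is $C<\infty$ such that, for all large $R$,
\begin{equation}\label{eq:main}
\lambda^\circ-C\varepsilon_R\le\lambda_c\le\lambda^\circ+C\varepsilon_R.
\end{equation}
\end{theorem}

Thus \eqref{eq:HS} holds unchanged for $d=6$, and with an extra logarithm in the error for $d=5$. Let $\mathsf U$ be the uniform density on $[-1,1]^d$. Since $R^dD^{*n}(0)\to\mathsf U^{*n}(0)$ for each $n\ge2$, dominated convergence (see \eqref{eq:lclt}) gives the following.

\begin{corollary}
For $d=4$ we have $(\lambda_c-1)R^4/\log R\to9/(2\pi^2)$, and for $d=5,6$,
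$$\lim_{R\to\infty}R^d(\lambda_c-1)=\mathsf U^{*2}(0)+\frac12\sum_{n\ge3}(n+1)\mathsf U^{*n}(0).$$
\end{corollary}

These constants were anticipated by \cite{HS,H3}. The proof also gives the asymptotics of the susceptibility $\chi(\lambda)$, the expected size of the cluster of the origin, outside a window much narrower than $\lambda_c-1$. For $d=4,5$ this is the window predicted by the Ginzburg criterion of the physics literature.

\begin{theorem}\label{thm:chi}
Let $\lambda=\lambda(R)\in[0,\lambda_c)$ satisfy $R^N(\lambda_c-\lambda)\to\infty$, where $N=4$ if $d=4$, $N=10$ if $d=5$, and $N$ is any fixed number if $d=6$. Then $(\lambda_c-\lambda)\chi(\lambda)\to1$ as $R\to\infty$.
\end{theorem}

We now outline the proof. It takes its main idea from the work of Bi, Cai, Li, R\'ath and Zhang \cite{BCLRZ} on finitary random interlacements. They locate a percolation threshold by regarding whole random walk trajectories as the individuals of a Galton--Watson process, with mean offspring equal to intensity times capacity. They control the interference between individuals by a mutual Green energy and, following \cite{Pen}, pass seeds from box to box. In our setting single vertices are too crude to serve as individuals, because their collisions are the very effect we wish to measure. We use whole subcritical clusters instead. Volume then replaces capacity, and the two-point function replaces the Green function.

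We raise $\lambda$ until the susceptibility reaches a value $\chi_*$ at which the triangle diagram is still small. This value is of order $R^4$ for $d=4$, of order $R^{10}$ for $d=5$, and a large power of $R$ for $d=6$. Call the corresponding parameter $\lambda_*$. We show that, up to $\lambda_*$, the differential inequality of Aizenman and Newman \cite{AN} is an equality up to the square of our bound on the triangle. Integrating it gives $\lambda_*=\lambda^\circ+O(\varepsilon_R)$, and hence the lower bound.

For the upper bound we add to the configuration at $\lambda_*$ independent edges of mean degree $s/\chi_*$. These attach to a set $A$ clusters of total expected volume about $s|A|$. If $A$ and the previously explored vertices have small energy, little of this volume is lost to collisions. For a large constant $s$, one generation therefore carries a seed to all neighboring boxes, and $\lambda_c\le\lambda_*+O(1/\chi_*)$ follows.

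Some other ingredients also have precedents. Bootstrapping the triangle diagram only up to a finite susceptibility is the strategy of \cite{BCHSS} on finite graphs. Mean-field bounds for spread-out models above the critical dimension were obtained without the lace expansion in \cite{DCP,DMPS}. Sprinkling goes back to \cite{AKS}, and our renormalization is of the type used in \cite{GM}.

Let us also comment on $d=2,3$. There $\lambda_c-1$ has the same order as the window in which the triangle diagram ceases to be small. Our method therefore cannot identify the limiting constant, and we leave that question, raised in \cite{FP}, aside.

Section 2 contains notation and the a priori estimates. Section 3 proves the lower bound of \eqref{eq:main}. Section 4 describes the exploration algorithm, and reduces the upper bound and Theorem \ref{thm:chi} to a one-step estimate, which is proved in Section 5. Two technical lemmas are proved in the appendix.

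\section{Notations and Preliminaries}

Throughout, $d\in\{4,5,6\}$, $R$ is large, $\beta:=R^{-d}$ and $|x|$ is the Euclidean norm. Put $\kappa=1$ if $d=4$ and $\kappa=1/2$ if $d=5$. If $d=6$, fix any $\kappa\in(0,1/4]$. For $\chi\ge1$ let
$$\eta=\eta(\chi):=\beta\chi^\kappa,\qquad\text{so that}\qquad\beta\chi^{3-d/2}\le\eta .$$
Unless stated otherwise, the constants $c,C$ and those implicit in $O(\cdot)$ depend only on $d$ and $\kappa$. Numbered constants keep their values. We write $\hat g(k)=\sum_xg(x)e^{ik\cdot x}$. Integrals without limits are over $k\in[-\pi,\pi]^d$, with respect to normalized Lebesgue measure.

\medskip
\textbf{The random walk:} Let $\sigma^2=\sum_xx_1^2D(x)=R^2/3+O(R)$ and $q(k)=1-\hat D(k)$. We use the standard estimates
\begin{gather}
c\,(1\wedge R^2|k|^2)\le q(k)\le C(1\wedge R^2|k|^2),\label{eq:q}\\
D^{*n}(0)=(2\pi\sigma^2n)^{-d/2}+O(\beta n^{-d/2-1}),\qquad n\ge2.\label{eq:lclt}
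\end{gather}
Indeed, $V\hat D+1$ is a product of Dirichlet kernels. Hence $\hat D(k)=\exp(-\sigma^2|k|^2/2+O(R^4|k|^4))$ for $R|k|\le c$, and $|\hat D|\le1-c'$ elsewhere. The second region contributes at most $(1-c')^{n-2}/V$ to $\int\hat D^n$.

For $\chi\ge1$ put $z=1-1/\chi$ and
\begin{equation}\label{eq:T0}
f_0(k):=\frac1{1+(\chi-1)q(k)}=\frac{1}{\chi(1-z\hat D(k))},\qquad
T_0:=\int\hat D\,(\chi f_0)^3=\sum_{n\ge2}\binom{n+1}2z^{n-1}D^{*n}(0).
\end{equation}
By \eqref{eq:lclt},
\begin{equation}\label{eq:rwtri}
\int\hat D^2(\chi f_0)^3\le C\beta\sum_{j\ge0}(j+1)^{2-d/2}z^j\le C\eta.
\end{equation}

\medskip
\textbf{Percolation:} We parametrize by $p=1-e^{-t/V}$, write $t_c$ for the critical value of $t$, and let $\partial=d/dt$. By \cite{Pen} we may assume $\lambda_c\le2$. Let $\cC$ be the cluster of $0$, and let $\tau(x)=\PP[0\con x]$, $\chi=\sum_x\tau(x)$ and $m_j=\sum_x|x|^j\tau(x)$. For $A\subset\Z^d$, let $\cC^A(v)$ be the cluster of $v$ after deleting the vertices of $A$; it is empty if $v\in A$. Put $\tau^A(v,x)=\PP[x\in\cC^A(v)]$ and $\chi^A(v)=\EE|\cC^A(v)|$.

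We need the following classical facts; see \cite{AN,AB} and \cite[Chapters 2, 5, 6 and 10]{Gr}. For $t<t_c$ the size of $\cC$ has an exponential tail. Consequently the sums below converge and may be differentiated termwise by Russo's formula, which for an increasing event $F$ reads
$$\partial\PP[F]=V^{-1}\sum_e\PP[e\text{ is closed and pivotal for }F].$$
The function $\chi$ increases from $1$ to $\infty$ on $[0,t_c)$ with positive derivative. We often use it as the parameter, writing $t=t(\chi)$. The function $\tau$ is positive definite, so
$$f(k):=\hat\tau(k)/\chi\in[0,1].$$
The BK inequality gives
\begin{equation}\label{eq:BK}
0\le\tau(x-v)-\tau^A(v,x)\le\sum_{a\in A}\tau(a-v)\tau(x-a).
\end{equation}
Finally, the tree-graph inequalities state that
\begin{align}
\PP[x_1,x_2,x_3\text{ are connected}]&\le\sum_w\tau(x_1-w)\tau(x_2-w)\tau(x_3-w),\label{eq:tree3}\\
\PP[x_1,\dots,x_4\text{ are connected}]&\le\sum_{ij|kl}\sum_{w,w'}\tau(x_i-w)\tau(x_j-w)\tau(w-w')\tau(x_k-w')\tau(x_l-w'),\label{eq:tree4}
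\end{align}
where $ij|kl$ runs over the three pairings of $\{1,2,3,4\}$.

\medskip
\textbf{Diagrams:} Define
$$G:=D*\tau,\qquad\Gamma:=D*D*\tau,\qquad H(y):=\tau(y)\,(\tau*G)(y),\qquad T:=\sum_yH(y)=\int\hat D\hat\tau^3.$$
Note that $0\le\hat\Gamma\le\chi f$. The two quantities that we bootstrap are
$$I:=\Gamma^{*3}(0)=\int\hat\Gamma^3,\qquad J:=\sum_y|y|^2\,\Gamma(y)\Gamma^{*2}(y)=2\int\hat\Gamma\,|\nabla\hat\Gamma|^2.$$
Counting common neighbors gives $D\le CD*D$. Considering the first edge of a path gives $\tau\le\one_{\{0\}}+2G$. Hence $D\le G\le C\Gamma$ and $\Gamma\le C\Gamma^{*2}$. So if $F$ is a convolution of $j\le3$ factors from $\{\tau,G,\Gamma\}$, not all equal to $\tau$, then pointwise
\begin{equation}\label{eq:conv}
F\le C\Gamma^{*j}\le C\Gamma^{*3}\le CI.
\end{equation}
In particular $T\le CI$ and $\sum_y|y|^2H(y)\le CJ$.

Russo's formula and conditioning on $\cC$ give $\partial\tau(x)=\sum_{u,v}D(v-u)\EE[\one_{\{u\in\cC\}}\tau^{\cC}(v,x)]$. By \eqref{eq:BK} and \eqref{eq:tree3} we obtain, as in \cite{AN},
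\begin{equation}\label{eq:flow}
\partial\tau=\tau*D*\tau-\Psi,\qquad0\le\Psi\le\tau*H*\tau,
\end{equation}
where $\Psi$ is the even function
\begin{equation}\label{eq:Psi}
\Psi(x)=\sum_{u,v}D(v-u)\,\EE\big[\one_{\{u\in\cC\}}\big(\tau(x-v)-\tau^{\cC}(v,x)\big)\big].
\end{equation}
With $\psi(k):=\hat\Psi(k)/\chi^2$ and $\psi_0:=\psi(0)$, summation over $x$ yields
\begin{equation}\label{eq:chiflow}
\partial\chi=(1-\psi_0)\chi^2,\qquad0\le\psi_0\le T.
\end{equation}

\medskip
\textbf{A priori estimates:} The next result says that $\tau$ behaves like a massive Green function for as long as $\eta$ is small.

\begin{proposition}\label{prop:apriori}
There is $\delta_0>0$ such that, whenever $\eta(\chi)\le\delta_0$,
$$I\le C\eta,\qquad\psi_0\le\tfrac1{11},\qquad m_2\le CR^2\chi^2,\qquad\sup_k|f(k)-f_0(k)|\le C\eta.$$
\end{proposition}

\begin{proof}
Let $Y=I+J/(R^2\chi)$. At $\chi=1$ we have $\Gamma=D*D$, so $Y(1)\le C\beta$. Suppose that for some $\alpha$ and $\chi_1$,
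\begin{equation}\label{eq:boot}
Y\le\alpha\eta\le c_0\quad\text{on }[1,\chi_1],
\end{equation}
where $c_0=c_0(d,\kappa)$ is small. We show that $Y\le C_1\eta$ on $[1,\chi_1]$, with all constants independent of $\alpha$ and $\chi_1$.

\emph{Step 1: the second moment.} Since $\psi_0\le CY$, for small $c_0$ we have $\psi_0\le1/11$ and $\int_1^{\chi_1}\psi_0\,d\chi/\chi\le1$. By \eqref{eq:flow}, $\partial m_2\le2\chi m_2+CR^2\chi^2$. Together with \eqref{eq:chiflow}, this gives
$$\frac{d}{d\chi}\frac{m_2}{\chi^2}\le\frac{4\psi_0}{\chi}\,\frac{m_2}{\chi^2}+\frac{CR^2}{\chi^2}.$$
As $m_2=0$ at $\chi=1$, Gr\"onwall's inequality gives $m_2\le CR^2\chi^2$.

\emph{Step 2: the Fourier transform.} Fix $k\ne0$ and write $q=q(k)$. By \eqref{eq:flow} and \eqref{eq:chiflow},
$$\chi\frac{df}{d\chi}=\hat Df^2-f+r,\qquad r:=\frac{\psi_0-\psi(k)-\psi_0(1-\hat Df^2)}{1-\psi_0}.$$
By Step 1,
$$\sum_x|x|^2\Psi(x)\le2\chi m_2T+C\chi^2J\le CR^2\chi^3Y,\qquad 0\le1-\hat Df^2\le q+2(1-f)\le C\chi R^2|k|^2.$$
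Combining these with $|\psi(k)|\le\psi_0$ and \eqref{eq:q}, we find $|r|\le C\alpha\eta\,(1\wedge\chi q)$.

The function $f_0$ solves the same equation with $r=0$, and $f=f_0=1$ at $\chi=1$. So $h=f-f_0$ satisfies
$$\chi\frac{dh}{d\chi}=\big(\hat D(f+f_0)-1\big)h+r.$$
Since $0\le f\le1$ and $q\le2$, the coefficient of $h$ is at most $f_0\le1\wedge\frac2{\chi q}$. Also
$$\exp\int_y^\infty\Big(1\wedge\frac2{wq}\Big)\frac{dw}w\le\frac{C}{1\wedge yq}.$$
Variation of constants therefore gives
\begin{equation}\label{eq:h}
|h(\chi)|\le C\alpha\int_1^\chi\eta(y)\frac{dy}y\le C\alpha\eta(\chi).
\end{equation}

\emph{Step 3: the triangle.} By \eqref{eq:flow}, $\partial\Gamma\le\Gamma*G\le C\Gamma^{*2}$. Hence
$$\partial I\le C\int\hat\Gamma^4,\qquad\partial J\le C\sum_y|y|^2\big(\Gamma^{*2}(y)^2+2\Gamma(y)\Gamma^{*3}(y)\big)=10\,C\int\hat\Gamma^2|\nabla\hat\Gamma|^2.$$
Let $\epsilon\in(0,1]$. Where $f\le\epsilon$ we use $\hat\Gamma\le\epsilon\chi$ for one factor. Elsewhere we use $\hat\Gamma\le\chi$ and $|\nabla\hat\Gamma|^2\le\chi\sum_x|x|^2\Gamma(x)\le CR^2\chi^3$. This gives, with $C_2=C_2(d)\ge1$,
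\begin{equation}\label{eq:Y}
\frac{dY}{d\chi}\le\frac{C_2\epsilon}{\chi}Y+C\chi^2\int\one_{\{f>\epsilon\}}.
\end{equation}
The choice $\epsilon=1$ shows that $Y\le C\beta\chi^{C_2}$.

Now take $\epsilon=\kappa/(2C_2)$, and let $c_0$ be so small that \eqref{eq:h} gives $|h|\le\epsilon/2$. Then $f>\epsilon$ forces $q<4/(\epsilon\chi)$. By \eqref{eq:q}, the integral in \eqref{eq:Y} is at most $C\beta\chi^{-d/2}$ once $\chi$ exceeds a constant $C_3$. Thus $Y\le C\beta$ for $\chi\le C_3$, and
$$\frac{dY}{d\chi}\le\frac{\kappa}{2\chi}Y+C\beta\chi^{\kappa-1}\qquad\text{for }\chi\ge C_3.$$
It follows that $Y\le C_1\eta$ on $[1,\chi_1]$.

Finally, take $\alpha=2C_1$ and $\delta_0=c_0/\alpha$. By continuity, \eqref{eq:boot} holds for as long as $\eta\le\delta_0$, and Steps 1--3 give all the assertions.
\end{proof}

We also need to know that open paths stay within distance of order $R\sqrt\chi$. Let $F_r(x)$ be the event that some open self-avoiding path from $0$ to $x$ contains a vertex $y$ with $|y|>r$. The next lemma is proved in the appendix.

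\begin{lemma}\label{lem:radius}
If $\eta(\chi)\le\delta_0$, then $\sum_x\PP[F_r(x)]\le CR^4\chi^3r^{-4}$ for all $r>0$.
\end{lemma}

\section{Proof of the lower bound of (\ref{eq:main})}

For $\delta\in(0,\delta_0]$, define
\begin{equation}\label{eq:star}
\chi_*:=(\delta/\beta)^{1/\kappa},\qquad t_*:=t(\chi_*),\qquad\lambda_*:=V(1-e^{-t_*/V}).
\end{equation}
Then $\eta(\chi_*)=\delta$, and $1/\chi_*=O(\varepsilon_R)$ for fixed $\delta$. Since $\lambda_*<\lambda_c$, the lower bound is a consequence of the following proposition.

\begin{proposition}\label{prop:star}
For every fixed $\delta\in(0,\delta_0]$ we have $|\lambda_*-\lambda^\circ|\le C(\delta)\varepsilon_R$.
\end{proposition}

The proposition rests on two lemmas.

\begin{lemma}\label{lem:psi}
If $\eta\le\delta_0$, then $|\psi_0-T|\le C\eta^2$.
\end{lemma}

\begin{lemma}\label{lem:T}
If $\eta\le\delta_0$, then $|T-T_0|\le C\eta^2$.
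\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:star} assuming Lemmas \ref{lem:psi} and \ref{lem:T}]
In this proof constants may depend on $\delta$. By \eqref{eq:chiflow} and the two lemmas,
\begin{equation}\label{eq:dt}
\frac{dt}{d\chi}=\frac{1+T_0+O(\eta^2)}{\chi^2},\qquad1\le\chi\le\chi_*.
\end{equation}
The integral $\int_1^{\chi_*}\beta^2\chi^{2\kappa-2}d\chi$ is $O(\beta)$, $O(\beta^2\log R)$ and $O(\beta^2)$ for $d=4,5,6$ respectively. In each case it is $O(\varepsilon_R)$. Since $d\chi/\chi^2=dz$, the series in \eqref{eq:T0} gives
\begin{equation}\label{eq:tstar}
t_*=1+\frac12\sum_{n\ge2}(n+1)z_*^nD^{*n}(0)+O(\varepsilon_R),\qquad z_*=1-1/\chi_*.
\end{equation}
Also $\lambda_*=t_*-t_*^2/(2V)+O(\beta^2)$.

If $d=4$, then $\log\chi_*=4\log R+O(1)$, and \eqref{eq:lclt} gives
$$\lambda_*-1=\frac{1}{8\pi^2\sigma^4}\sum_{n\ge1}\frac{z_*^n}{n}+O(\beta)=\frac{\log\chi_*}{8\pi^2\sigma^4}+O(\beta)=\frac{9}{2\pi^2}\frac{\log R}{R^4}+O(\beta).$$
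If $d=5,6$, replacing $z_*$ by $1$ in \eqref{eq:tstar} costs at most
$$C\beta\sum_{n\ge2}n^{-3/2}\big(1\wedge n/\chi_*\big)\le C\beta\chi_*^{-1/2}=O(\beta^2).$$
Moreover $t_*=1+O(\beta)$ and $1/V=D^{*2}(0)$. Passing from $t_*$ to $\lambda_*$ thus changes the coefficient of $D^{*2}(0)$ from $3/2$ to $1$, up to an error $O(\beta^2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:psi}]
By \eqref{eq:chiflow}, we only need to show $\psi_0\ge T-CI^2$. To do so we reverse the two inequalities used for \eqref{eq:flow}. We repeatedly use the following consequence of \eqref{eq:tree3} and $\tau\le\one_{\{0\}}+2G$:
\begin{equation}\label{eq:three}
\sum_{b\ne a}\PP[v\con a,\,v\con b]\,\tau(b-a)\le2(\tau*H)(a-v).
\end{equation}

\emph{Step 1: reversing \eqref{eq:BK}.} We claim that for finite $A$,
\begin{equation}\label{eq:revBK}
\frac{\chi-\chi^A(v)}\chi\ge\sum_{a\in A}(\tau-2\tau*H)(a-v)-\sum_{a,b\in A,\ a\ne b}\tau(a-v)\tau(b-a).
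\end{equation}
Delete the vertices of $A$ one at a time. Let $B$ be the set already deleted, $a$ the next vertex, and $\cK=\cC^{B\cup\{a\}}(v)$. The event $\{a\in\cC^B(v)\}$ is determined by $\cK$ and the edges touching it. On this event $\cC^B(v)\setminus\cK=\cC^{B\cup\cK}(a)$, and otherwise $\cC^B(v)=\cK$. Therefore, by \eqref{eq:BK} and \eqref{eq:three},
\begin{align*}
\chi^B(v)-\chi^{B\cup\{a\}}(v)&=\EE\big[\one_{\{a\in\cC^B(v)\}}\chi^{B\cup\cK}(a)\big]
\ge\chi\,\EE\Big[\one_{\{a\in\cC^B(v)\}}\Big(1-\sum_{b\in B\cup\cK}\tau(b-a)\Big)\Big]\\
&\ge\chi\Big((\tau-2\tau*H)(a-v)-\sum_{b\in B}\big(\tau(b-v)+\tau(a-v)\big)\tau(b-a)\Big).
\end{align*}
Summing over the deletions proves \eqref{eq:revBK}.

\emph{Step 2: reversing \eqref{eq:tree3}.} Let $S(a)=\EE[|\cC|\one_{\{a\in\cC\}}]$. We claim that
\begin{equation}\label{eq:revtree}
\chi\,(\tau*\tau-6\,\tau*\tau*H)\le S\le\chi\,\tau*\tau.
\end{equation}
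The upper bound follows from \eqref{eq:tree3}. For the lower bound, let $E_w(x)$ be the event that $0,a,x$ are connected to $w$ and that $\cC^{\{w\}}(0)$, $\cC^{\{w\}}(a)$, $\cC^{\{w\}}(x)$ are pairwise disjoint. On $E_w(x)$, for any $w'\ne w$, at least two of the three points are connected to $w$ by paths avoiding $w'$, so $E_{w'}(x)$ fails. Hence $S(a)\ge\sum_{w,x}\PP[E_w(x)]$.

Reveal $\cK_0=\cC^{\{w\}}(0)$ and then $\cK_1=\cC^{\{w\}}(a)$, each together with the edges touching it. This gives
\begin{align*}
\sum_x\PP[E_w(x)]&=\EE\big[\one_{\{0\con w\}}\one_{\{w\in\cC^{\cK_0}(a)\}}\,\chi^{\cK_0\cup\cK_1}(w)\big]\\
&\ge\chi\,\EE\Big[\one_{\{0\con w\}}\one_{\{w\in\cC^{\cK_0}(a)\}}\Big(1-\sum_{b\in\cK_0\cup\cK_1}\tau(b-w)\Big)\Big].
\end{align*}
Given $\cK_0$, the edges not touching it have their original law. So by \eqref{eq:three}, the sums over $\cK_0$ and $\cK_1$ subtract from the last expectation at most $2(\tau*H)(w)\tau(a-w)$ and $2\tau(w)(\tau*H)(a-w)$ respectively. By \eqref{eq:BK}, the remaining term satisfies
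$$\EE\big[\one_{\{0\con w\}}\tau^{\cK_0}(a,w)\big]\ge\tau(w)\tau(a-w)-\sum_{b\ne w}\PP[0\con b,\,0\con w]\,\tau(w-b)\tau(a-b).$$
We sum over $w$ and apply \eqref{eq:three} once more, with $b$ fixed. Each of the three errors is then at most $2(\tau*\tau*H)(a)$, which proves \eqref{eq:revtree}.

\emph{Step 3: conclusion.} Summing \eqref{eq:Psi} over $x$ and translating $u$ to the origin gives
$$\chi^2\psi_0=\sum_vD(v)\,\EE\big[|\cC|\,(\chi-\chi^{\cC}(v))\big].$$
Insert \eqref{eq:revBK} and then \eqref{eq:revtree}. This yields
$$\psi_0\ge T-8(\tau*\tau*G*H)(0)-\frac2\chi\sum_{a,b,x}G(a)G(b-a)\,\PP[a,b,x\in\cC].$$
By \eqref{eq:conv}, $(\tau*\tau*G*H)(0)\le CIT\le CI^2$. We bound the last sum by \eqref{eq:tree4}. After division by $\chi$, the pairings $0x|ab$, $0a|bx$ and $0b|ax$ contribute respectively
$$(\tau*\tau*G*H)(0),\qquad\sum_yH(y)\,(\tau*\tau*G)(y),\qquad\sum_y(\tau*G)(y)^2\,(\tau*\tau)(y).$$
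The first two are at most $CI^2$. For the third we use $\tau*G\le C\Gamma^{*2}$ and $\tau*\tau\le\one_{\{0\}}+C\Gamma^{*2}$. By the Hausdorff--Young inequality, it is at most
$$C\,\Gamma^{*2}(0)^2+C\|\Gamma^{*2}\|_3^3\le CI^2+C\|\hat\Gamma^2\|_{3/2}^3\le CI^2.$$
Proposition \ref{prop:apriori} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:T}]
By \eqref{eq:flow}, $\partial T=3\int\hat D^2\hat\tau^4-3(\tau*G*\Psi)(0)$. By \eqref{eq:conv} and Proposition \ref{prop:apriori},
$$0\le(\tau*G*\Psi)(0)\le\chi T\sup(\tau*\tau*G)\le C\chi\eta^2,\qquad\int\hat D^2\hat\tau^3=(\Gamma*\tau*\tau)(0)\le C\eta.$$
Hence \eqref{eq:chiflow} and \eqref{eq:T0} give
$$\frac{dT}{d\chi}=\frac3{\chi^2}\int\hat D^2(\chi f)^4+O(\eta^2/\chi),\qquad\frac{dT_0}{d\chi}=\frac3{\chi^2}\int\hat D^2(\chi f_0)^4.$$
By Proposition \ref{prop:apriori} and \eqref{eq:rwtri}, the two integrals differ by at most
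$$C\chi\eta\int\hat D^2\big((\chi f)^3+(\chi f_0)^3\big)\le C\chi\eta^2.$$
So $|d(T-T_0)/d\chi|\le C\eta^2/\chi$. Since $T=T_0=0$ at $\chi=1$, integration proves the lemma.
\end{proof}

\section{Proof of the upper bound of (\ref{eq:main})}

In this section and the next, $\chi=\chi_*$ and the functions $\tau,G,\Gamma$ are evaluated at $t_*$, unless stated otherwise. We use two large integers $M,K$ and the small number $\delta$ of \eqref{eq:star}. They are chosen in this order, and $R$ is then taken large. The constants $c,C$ do not depend on them.

\subsection{Preparation for the Algorithm}
Let $L=\lceil R\sqrt\chi\rceil$, and identify $\Z^2$ with $\Z^2\times\{0\}^{d-2}$. For $i\in\Z^2$ define the lattice boxes
$$B_i:=Li+[0,L)^d,\qquad\Lambda_i:=Li+[-ML,(M+1)L)^d.$$
The following lemma, proved in the appendix, shows that clusters spread to neighboring boxes.

\begin{lemma}\label{lem:spread}
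There is $c_1\in(0,1)$, depending only on $d$, such that for all small $\delta$ and all $R\ge R_0(\delta)$,
$$\sum_{x\in B_j}G(x-a)\ge c_1\chi\qquad\text{for all neighbors }i,j\in\Z^2\text{ and all }a\in B_i.$$
\end{lemma}

Put $s=16/c_1$. Let $\omega$ be percolation at $t_*$, and let $\omega'$ be an independent percolation with edge probability $s/(\chi V)$. Then $\omega\cup\omega'$ is a percolation with parameter at most $t_*+2s/\chi$.

\medskip
\textbf{Thin sets and seeds:} For finite $A\subset\Z^d$ define
$$\|A\|^2:=\sum_{a,b\in A}\Gamma(a-b)=\int\hat\Gamma\,|\hat\one_A|^2.$$
Since $\Gamma\ge0$ and $\hat\Gamma\ge0$, the function $\|\cdot\|$ is increasing and satisfies $\|A\cup B\|\le\|A\|+\|B\|$. A singleton has $\|\{x\}\|\le1$. From $G\le C\Gamma$, the Cauchy--Schwarz inequality and $\hat G^2\le\chi\hat\Gamma$, we get
\begin{equation}\label{eq:energy}
\sum_{a\in A,\,b\in B}G(a-b)\le C\|A\|\|B\|,\qquad\sum_{a,b\in A}(G*G)(a-b)\le\chi\|A\|^2.
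\end{equation}

\begin{definition}
Let $n=\lceil K\chi^2\rceil$ and $Q=2(4M+1)^2+1$. A set $A$ is \emph{thin} if $\|A\|\le\delta^{1/4}\chi$. A \emph{seed at $i$} is a thin subset of $B_i$ with $n$ elements. A triple $(i,A,U)$ is \emph{admissible} if $A$ is a seed at $i$, $U\supset A$ is finite, and $\|U\cap\Lambda_i\|\le Q\delta^{1/4}\chi$.
\end{definition}

The set $U$ represents the vertices explored so far. Given an admissible triple, let $Z$ be the set of vertices outside $U$ that are joined to $A$ by an edge of $\omega'$. The \emph{offspring set} $A'$ consists of all vertices connected to $Z$ by $\omega$-open paths inside $\Lambda_i\setminus U$. The triple \emph{succeeds} if $A'$ is thin and $|A'\cap B_j|\ge n$ for each of the four neighbors $j$ of $i$.

\begin{proposition}\label{prop:step}
For every $\epsilon>0$ we can choose $M,K,\delta$ such that, for all large $R$, a seed at $0$ exists and every admissible triple succeeds with probability at least $1-\epsilon$.
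\end{proposition}

The proof is given in Section 5.

\subsection{The Algorithm}
\begin{itemize}
\item Step 1. Choose a deterministic seed $A_0$ at $0$, assign it to the site $0$, and set $U=A_0$.
\item Step 2. In a fixed ordering of $\Z^2$, take the first unexamined site $i$ that has a seed $A$, and call it examined. If there is no such site, stop.
\item Step 3. Reveal the $\omega'$-edges from $A$ to $U^c$, and hence $Z$. Discover the vertices of $A'$ one at a time, either by taking a new element of $Z$ or by testing $\omega$-edges in $\Lambda_i\setminus U$ incident to vertices already discovered in this step. Halt when $A'$ is exhausted or as soon as the discovered set is not thin. Add the discovered set to $U$.
\item Step 4. If the triple succeeded, declare $i$ successful, and assign $n$ points of $A'\cap B_j$ as a seed to each neighbor $j$ that has none. Return to Step 2.
\end{itemize}

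\begin{proof}[Proof of the upper bound of \eqref{eq:main} assuming Proposition \ref{prop:step}]
Fix $\epsilon$ with $1-\epsilon>p_c^{\rm site}(\Z^2)$, and take $M,K,\delta$ from Proposition \ref{prop:step}.

By the halting rule, the set added to $U$ when a site $i'$ is examined lies in $\Lambda_{i'}$ and has norm at most $\delta^{1/4}\chi+1\le2\delta^{1/4}\chi$. This holds whether or not $i'$ is successful. At most $(4M+1)^2$ of the boxes $\Lambda_{i'}$ meet a given $\Lambda_i$. So every triple met by the algorithm is admissible.

Next, every $\omega$-edge revealed before a given round has an endpoint in $U$. Every $\omega'$-edge revealed before that round has an endpoint in a previously used seed. Such a seed lies in $U$, and it is disjoint from the current seed because it lies in another box. Hence the edges that decide the current round are all unrevealed, and the round is successful with conditional probability at least $1-\epsilon$.

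The successful sites therefore dominate the cluster of the origin in site percolation on $\Z^2$ with density $1-\epsilon$; compare \cite[Lemma 1]{GM}. So with positive probability there are infinitely many of them. Every vertex of every seed is connected in $\omega\cup\omega'$ to the finite set $A_0$, and thus $\omega\cup\omega'$ percolates. We conclude that
\begin{equation}\label{eq:window}
t_*<t_c\le t_*+2s/\chi_*.
\end{equation}
Since $d\lambda/dt\le1$ and $1/\chi_*=O(\varepsilon_R)$, Proposition \ref{prop:star} gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chi}]
If $d=6$, choose $\kappa$ with $6/\kappa\ge N$. Let $t$ correspond to $\lambda$, and now write $\chi=\chi(\lambda)$. We have $\lambda_c-\lambda=(1+O(\beta))(t_c-t)$, so the hypothesis gives $\chi_*(t_c-t)\to\infty$. By \eqref{eq:window}, $t<t_*$ for large $R$.

Put $\kappa'=\kappa\wedge\frac12$, so that $\eta(y)\le(y/\chi_*)^{\kappa'}$ for $y\le\chi_*$. By \eqref{eq:chiflow}, Proposition \ref{prop:apriori} and \eqref{eq:window},
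$$\chi\cdot(t_c-t)=\chi\int_\chi^{\chi_*}\frac{1+O(\eta(y))}{y^2}\,dy+O(\chi/\chi_*)=1+O\big((\chi/\chi_*)^{\kappa'}\big).$$
In particular $\chi\le C/(t_c-t)=o(\chi_*)$, so the error term tends to zero.
\end{proof}

\section{Proof of Proposition \ref{prop:step}}

We first construct a seed at $0$. We have $|B_0|\ge\chi^{d/2}/\beta\ge\chi^3/\delta$, which exceeds $n$ for large $R$. A uniformly chosen $n$-element subset $A$ of $B_0$ satisfies
$$\EE\|A\|^2\le n\Gamma(0)+n^2\chi/|B_0|\le CK^2\delta\chi^2.$$
So a seed exists as soon as $CK^2\delta^{1/2}\le1$.

Now fix an admissible triple $(i,A,U)$ and a neighbor $j$ of $i$, and write $\Lambda=\Lambda_i$. Define
$$\pi_v:=\frac s\chi\sum_{a\in A}D(v-a),\qquad\text{so that}\qquad\pi_v\le\frac s\chi\le1,\qquad\sum_v\pi_v=\frac{sn}\chi.$$
The events $\{v\in Z\}$, $v\notin U$, are independent of each other and of $\omega$, and $\pi_v/2\le\PP[v\in Z]\le\pi_v$.

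\subsection{The mean offspring}
Let $N_x$ be the number of vertices of $Z$ that are $\omega$-connected to $x$ inside $\Lambda\setminus U$. Then
\begin{equation}\label{eq:bonf}
\PP[x\in A']\ge\EE N_x-\tfrac12\EE[N_x(N_x-1)].
\end{equation}
If $\pi_v>0$, then $v$ is at distance more than $(M-1)L$ from $\Lambda^c$. A path from $v$ that is not contained in $\Lambda\setminus U$ either leaves $\Lambda$ or visits $U\cap\Lambda$. So by \eqref{eq:BK},
$$\PP[v\con x\text{ in }\Lambda\setminus U]\ge\tau(x-v)-\PP[F_{(M-1)L}(x-v)]-\sum_{u\in U\cap\Lambda}\tau(u-v)\tau(x-u).$$
This also holds for $v\in U$, where the left-hand side vanishes. Multiply by $\pi_v/2$, and sum over $v$ and over $x\in B_j$. Lemmas \ref{lem:spread} and \ref{lem:radius} and the first bound in \eqref{eq:energy} give
$$\sum_{x\in B_j}\EE N_x\ge\frac s2\Big(c_1n-C(M-1)^{-4}n-CQ\delta^{1/2}\chi^2\Big).$$
By \eqref{eq:tree3} and the second bound in \eqref{eq:energy},
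$$\sum_x\EE[N_x(N_x-1)]\le\chi\sum_{v,v'}\pi_v\pi_{v'}(\tau*\tau)(v-v')=\frac{s^2}\chi\sum_{a,b\in A}(G*G)(a-b)\le s^2\delta^{1/2}\chi^2.$$
Fix $M$ with $C(M-1)^{-4}\le c_1/2$, and recall that $sc_1=16$ and $n\ge\chi^2$. For $\delta$ small in terms of $M$, inequality \eqref{eq:bonf} now yields
\begin{equation}\label{eq:mean}
\EE|A'\cap B_j|\ge4n-(CsQ+s^2)\delta^{1/2}\chi^2\ge2n.
\end{equation}

\subsection{Finding seeds in the neighboring boxes}
Suppose that $x,y\in A'$. Either both are connected to the same vertex of $Z$, or the increasing events $\{x\in A'\}$ and $\{y\in A'\}$ occur disjointly with respect to the edges of $\omega$ and the variables $\one_{\{v\in Z\}}$. By the BK inequality,
\begin{equation}\label{eq:pair}
\PP[x,y\in A']\le\PP[x\in A']\,\PP[y\in A']+\sum_v\pi_v\,\PP[v\con x,\,v\con y].
\end{equation}
With \eqref{eq:tree3}, this gives ${\rm var}\,|A'\cap B_j|\le\chi^3\sum_v\pi_v=sn\chi^2$. By \eqref{eq:mean} and Chebyshev's inequality,
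\begin{equation}\label{eq:size}
\PP\big[|A'\cap B_j|<n\big]\le s\chi^2/n\le s/K.
\end{equation}

It remains to check that $A'$ is thin. We have $\PP[x\in A']\le\sum_v\pi_v\tau(x-v)$. Also $\tau*\Gamma*\tau\le C\delta$, by \eqref{eq:conv} and Proposition \ref{prop:apriori}. Multiplying \eqref{eq:pair} by $\Gamma(x-y)$, summing and using \eqref{eq:tree3}, we obtain
$$\EE\|A'\|^2\le C\delta\Big(\sum_v\pi_v\Big)^2+C\delta\chi\sum_v\pi_v\le Cs^2K^2\delta\chi^2.$$
By Markov's inequality and \eqref{eq:size}, the triple fails with probability at most
$$4s/K+Cs^2K^2\delta^{1/2}.$$
This is less than $\epsilon$ if we take first $K$ large and then $\delta$ small. \qed

\appendix
\section{Proofs of technical lemmas}

\begin{proof}[Proof of Lemma \ref{lem:radius}]
We use the following observation twice. Suppose that a quantity $X\ge0$ vanishes at $t=0$ and satisfies
\begin{equation}\label{eq:X}
\partial X\le\tfrac94\chi X+CR^4\chi^4
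\end{equation}
while $\eta\le\delta_0$. Since $\psi_0\le1/11$, we get $dX/d\chi\le\frac52X/\chi+CR^4\chi^2$, and therefore $X\le CR^4\chi^3$.

First consider $m_4$. By \eqref{eq:flow} and the symmetry of $\tau$ and $D$,
$$\partial m_4\le\sum_x|x|^4(\tau*D*\tau)(x)\le2\chi m_4+C\big(m_2^2+R^2\chi m_2+R^4\chi^2\big).$$
By Proposition \ref{prop:apriori}, $m_4$ satisfies \eqref{eq:X}. Hence $\sum_v|v|^4G(v)\le C(m_4+R^4\chi)\le CR^4\chi^3$.

Now let $w(r)=\sum_x\PP[F_r(x)]$. Suppose that a closed edge is pivotal for $F_r(x)$. Then, for one ordering $(u,v)$ of its endpoints, there are disjoint open self-avoiding paths from $0$ to $u$ and from $v$ to $x$, one of which contains a vertex of norm greater than $r$. So either the first path contains such a vertex, or $|v|>r/20$, or the second path moves further than $19r/20$ from $v$. Russo's formula and the BK inequality give
$$\partial w(r)\le\chi w(r)+\chi\sum_{|v|>r/20}G(v)+\chi w(19r/20).$$
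Since $1+(20/19)^4<9/4$, the quantity $W=\int_0^\infty4r^3w(r)\,dr$ satisfies \eqref{eq:X}. As $w$ is nonincreasing, $r^4w(r)\le W\le CR^4\chi^3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:spread}]
Let $\nu=(1-z)\sum_{l\ge0}z^lD^{*(l+1)}$, a probability measure with $\hat\nu=\hat Df_0$. Fix a smooth function $\phi:\mathbb R^d\to[0,1]$ that is supported in $(0,1)^d$ and is not identically zero. Put $g(y)=\phi(y/L+\zeta)$, where $\zeta=a/L-j\in[-2,2]^d$. Summation by parts gives $|\hat g(k)|\le CL^d(1+L|k|)^{-d-1}$, so $\int|\hat g|\le C$. By Parseval's identity and Proposition \ref{prop:apriori},
$$\frac1\chi\sum_{x\in B_j}G(x-a)\ge\frac1\chi\sum_yg(y)G(y)\ge\sum_yg(y)\nu(y)-C\delta.$$

For fixed $\delta$, we have $\chi\to\infty$ and $\hat\nu(k/L)\to(1+|k|^2/6)^{-1}$ as $R\to\infty$. Thus $\nu$, rescaled by $L$, converges weakly to the law of $\sqrt{\xi/3}\,\mathcal N$, where $\xi$ is a standard exponential variable and $\mathcal N$ is an independent standard Gaussian vector. This law has a positive density and does not depend on $\delta$.

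The functions $\phi(\cdot+\zeta)$ are uniformly bounded and equicontinuous, so their integrals converge uniformly in $\zeta\in[-2,2]^d$. The limit is a continuous positive function of $\zeta$; let $3c_1$ be its minimum. Then $\sum_yg(y)\nu(y)\ge2c_1$ for large $R$, and the lemma holds whenever $C\delta\le c_1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} M.~Aizenman and D.~J.~Barsky. Sharpness of the phase transition in percolation models. \emph{Comm. Math. Phys.} 108 (1987), 489--526.
\bibitem{AN} M.~Aizenman and C.~M.~Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} 36 (1984), 107--143.
\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi. Largest random component of a $k$-cube. \emph{Combinatorica} 2 (1982), 1--7.
\bibitem{BCLRZ} Y.~Bi, Z.~Cai, X.~Li, B.~R\'ath and Y.~Zhang. Asymptotics for the percolation threshold of finitary random interlacements in four and higher dimensions. arXiv:2510.14734, 2025.
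\bibitem{BJR} B.~Bollob\'as, S.~Janson and O.~Riordan. Spread-out percolation in $\mathbb R^d$. \emph{Random Structures Algorithms} 31 (2007), 239--246.
\bibitem{BCHSS} C.~Borgs, J.~T.~Chayes, R.~van der Hofstad, G.~Slade and J.~Spencer. Random subgraphs of finite graphs. II. The lace expansion and the triangle condition. \emph{Ann. Probab.} 33 (2005), 1886--1944.
\bibitem{DMPS} H.~Duminil-Copin, A.~Markar, R.~Panis and G.~Slade. A random walk approach to high-dimensional critical phenomena. Preprint, 2026.
\bibitem{DCP} H.~Duminil-Copin and R.~Panis. An alternative approach for the mean-field behaviour of spread-out Bernoulli percolation in dimensions $d>6$. Preprint, 2024.
\bibitem{DP} R.~Durrett and E.~A.~Perkins. Rescaled contact processes converge to super-Brownian motion in two or more dimensions. \emph{Probab. Theory Related Fields} 114 (1999), 309--399.
\bibitem{FP} S.~Frei and E.~Perkins. A lower bound for $p_c$ in range-$R$ bond percolation in two and three dimensions. \emph{Electron. J. Probab.} 21 (2016).
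\bibitem{Gr} G.~Grimmett. \emph{Percolation}, second edition. Springer, 1999.
\bibitem{GM} G.~R.~Grimmett and J.~M.~Marstrand. The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A} 430 (1990), 439--457.
\bibitem{HaS} T.~Hara and G.~Slade. Mean-field critical behaviour for percolation in high dimensions. \emph{Comm. Math. Phys.} 128 (1990), 333--391.
\bibitem{HST} I.~Hartarsky, F.~Severo and A.~Teixeira. Weighted isoperimetry implies percolation. arXiv:2609.07768, 2026.
\bibitem{HS} R.~van der Hofstad and A.~Sakai. Critical points for spread-out self-avoiding walk, percolation and the contact process above the upper critical dimensions. \emph{Probab. Theory Related Fields} 132 (2005), 438--470.
\bibitem{H1} J.~Hong. An upper bound for $p_c$ in range-$R$ bond percolation in two and three dimensions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 59 (2023).
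\bibitem{H2} J.~Hong. A lower bound for $p_c$ in range-$R$ bond percolation in four, five and six dimensions. Preprint, 2023.
\bibitem{H3} J.~Hong. Rescaled SIR epidemic processes converge to super-Brownian motion in four or more dimensions. Preprint, 2023.
\bibitem{Pen} M.~D.~Penrose. On the spread-out limit for bond and continuum percolation. \emph{Ann. Appl. Probab.} 3 (1993), 253--276.
\bibitem{ST} P.~Spanos and M.~Tointon. Spread-out percolation on transitive graphs of polynomial growth. Preprint, 2024.
\end{thebibliography}

\end{document}
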